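# Optical vortices of any charge and any knot type in dispersive Kerr media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vector 3D+1 nonlinear Schrödinger equation (VNSE) of a homogeneous Kerr medium has a known explicit vortex with $\ell=1$, which is singular at its centre and is not square integrable. We prove that the same equation has smooth, exponentially localized standing waves with a point vortex of any nonzero charge. It also has such standing waves with vortex lines forming any prescribed knot or link, separated by a sphere from all other zeros. The same holds for lines of circular and of linear polarization. The solutions are built from concentric rings of fundamental bullets. The vortices lie in their tails, which after rescaling approximate any polynomial solution of the heat equation.

## 1. Introduction

A pulse in a Kerr medium with negative dispersion can be self-trapped in all three directions, forming a light bullet [1]. The classical scalar bullets with vorticity have the form $f(\sqrt{x^2+y^2},z)e^{i\ell\varphi}$ and vanish on a straight line [2, 3]. When polarization is included, a field can also wind around an isolated zero. Kovachev [4] derived the VNSE for this situation and found a point vortex with $\ell=1$. His separation of variables is restricted to that value, and the energy he considers is finite only at one critical spectral bandwidth. A regular profile for $\ell=1$ can be obtained by the radial variational method [5], so we do not regard that case as new.

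Linear waves allow much richer vortices. Knotted vortex lines were predicted [6] and observed [7], and explicit paraxial fields are known for all knots with up to eight crossings [8]. Polarization knots have also been observed [9]. Every link occurs in the nodal set of an eigenfunction of the harmonic oscillator [10].

For nonlinear waves, knotting around a self-trapped beam was found numerically [11]. Enciso and Peralta-Salas realized arbitrary links in time-dependent solutions of nonlinear Schrödinger equations [12], and arbitrary braids in stationary Ginzburg–Landau fields on a bounded cylinder [13]. Both proofs perturb a linear solution. This is not possible for a standing bullet, which has no trap and whose amplitude cannot be small at fixed frequency. We know of no published result giving such a bullet an arbitrary knot or an arbitrary point charge.

We obtain both here. The results are stated in Section 2. Section 3 constructs solutions from chains of bullets. The use of balanced networks of chains is due to Musso, Pacard and Wei [14] and Ao, Musso, Pacard and Wei [15], who treated real scalar fields. We let the polarization rotate along the chains and superpose any number of disjoint networks. Section 4 shows that the resulting tails can be prescribed, and Section 5 produces the vortices. Physical conditions and energy are discussed in Sections 6 and 7.

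## 2. The vector amplitude equation for a Kerr medium

In the frame moving with the group velocity, the normalized VNSE of [4] is
$$-i\alpha\,\partial_tA+\Delta A+|A|^2A=0,\qquad A(X,t)\in\mathbb C^3,\quad X=(x,y,z). \tag{1}$$
The substitution $A=e^{-it/\alpha}U(X)$ gives
$$\Delta U-U+|U|^2U=0. \tag{2}$$
We study (2) for $U:\mathbb R^3\to\mathbb R^N$ with any $N$. The case $N=6$ is the general field in (1). The case $N=3$ describes a field that is linearly polarized at each point, like the vortex of [4]. The case $N=2$ describes a complex amplitude with fixed polarization.

A *bullet* is a nonzero solution of (2) in $H^2(\mathbb R^3)$. Bullets are smooth and decay exponentially (Section 7). For $N=3$, the *charge* of an isolated zero is the degree of $U/|U|$ on a small sphere around it. The polarization $X/|X|$ of [4] has degree one.

**Theorem 1.** *For every integer $\ell\ne0$ there is a bullet $U:\mathbb R^3\to\mathbb R^3$ with an isolated zero of charge $\ell$.*

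**Theorem 2.** *Let $\Sigma\subset\mathbb R^N$ be a nonempty embedded submanifold of codimension two, invariant under multiplication by positive numbers. For every smooth link $\Lambda\subset\mathbb R^3$ there are a bullet $U$ and a smoothly embedded closed ball $B$ such that $U$ is transverse to $\Sigma$ on $B$, and $U^{-1}(\Sigma)\cap B$ is a link in the interior of $B$ isotopic to $\Lambda$.*

Three choices of $\Sigma$ are of optical interest:

- $\{0\}\subset\mathbb C$ gives vortex lines.
- $\{A\in\mathbb C^3\setminus\{0\}:A_x^2+A_y^2+A_z^2=0\}$ gives lines of circular polarization.
- $\{A\in\mathbb C^3\setminus\{0\}:\operatorname{Re}A\times\operatorname{Im}A=0\}$ gives lines of linear polarization.

These sets are invariant under a change of phase, so the lines are the same for all $t$.

Let $p=(p_1,p_2)$. A function of $(p,\tau)$ is *caloric* if it satisfies $\partial_\tau w=\Delta_pw$. Here $\tau$ will be a rescaled $z$ coordinate, not time.

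**Theorem 3.** *For every caloric polynomial $P:\mathbb R^3\to\mathbb R^N$ there are bullets $U_\nu$, points $X_\nu$ and positive numbers $C_\nu,a_\nu$ such that*
$$C_\nu e^{2a_\nu^2\tau}\,U_\nu\big(X_\nu+(a_\nu p,\,2a_\nu^2\tau)\big)\longrightarrow P(p,\tau)\quad\text{in }C^\infty_{\rm loc}(\mathbb R^3). \tag{3}$$

## 3. Rings of bullets. Exact solutions

### 3.1. The fundamental bullet and the symmetry

Let $Q$ be the positive radial scalar solution of (2). We use two known facts [16, 17]:

- $Q+|\nabla Q|\le Ce^{-|X|}$.
- The kernels of $1-\Delta-3Q^2$ and $1-\Delta-Q^2$ in $H^1$ are spanned by the first derivatives of $Q$ and by $Q$, respectively.

Put $g(r)=e^{-r}/r$ and $\Psi=Q^3*Q$. For radial $F$,
$$(1-\Delta)^{-1}F=\frac{e^{-r}}r\int_0^rF(r')\,r'\sinh r'\,dr'+\frac{\sinh r}r\int_r^\infty F(r')\,r'e^{-r'}dr' .$$
Taking $F=Q^3$ and $F=Q^3*Q^3$, we get for $r\ge1$
$$Q=c_Qg+O(e^{-2r}),\qquad \Psi=c_\Psi g+O(e^{-2r}),\qquad c_Q,c_\Psi>0. \tag{4}$$
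These expansions may be differentiated once.

Fix $n\ge12$. Consider the group generated by the rotation through $2\pi/n$ about the $z$ axis and the reflections $y\to-y$ and $z\to-z$. It acts trivially on $V_0=\mathbb R$. For $2\le k<n/2$, let the three generators act on $V_k=\mathbb C$ by multiplication by $e^{2\pi ik/n}$, by conjugation and trivially, respectively.

We identify $\mathbb R^N$ with an orthogonal sum of spaces $V_k$ with distinct indices. This is possible for large $n$. The index $k=1$ is not used. Below, *symmetric* means equivariant under this group, and a dot denotes the real scalar product.

### 3.2. Rings

The data of a ring are:

- one of the summands $V_k$, and a positive multiple $K$ of $n$;
- an integer $q\equiv k\pmod n$ with $|q|<K/2$, where $q=0$ if $k=0$;
- numbers $r>0$ and $0<\rho<1$, and a sign.

Put $s=\sin(\pi/K)$ and $c=\cos(\pi/K)$. In the plane $z=0$ take two concentric regular $K$-gons with circumradii $R>R'$ and corners at the polar angles $2\pi h/K$. Join corresponding corners by spokes. The outer sides, inner sides and spokes are the edges of type $e=1,2,3$. Their lengths are
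$$l_1=2sR,\qquad l_2=2sR',\qquad l_3=R-R'.$$
Divide each edge into an even number $m_e$ of *bonds* of length $d_e$, with endpoints $Y_i$.

Let $\vartheta$ be the angle that equals $2\pi h/K$ on the $h$-th spoke and increases linearly by $2\pi/K$ along each side. Let $\epsilon_i=1$ on the outer polygon, and let $\epsilon_i=\pm1$ alternate along the other edges. Thus $\epsilon_i=1$ at every corner. To $Y_i$ we attach the polarization
$$\xi_i=\pm\epsilon_ie^{iq\vartheta(Y_i)}\in V_k,$$
with the sign of the ring. Apart from the signs $\epsilon_i$, the phase increment per bond is $\theta_e=\Theta_e/m_e$, where $\Theta_1=\Theta_2=2\pi q/K$ and $\Theta_3=0$.

Fix finitely many such data, and assume that the figures with $(R,R')=(r,\rho r)$ are disjoint. Let $L$ be large and put $M=L^4$. Constants may depend on the data but not on $L$. We write $a\lesssim b$ if $|a|\le L^Cb$ for all large $L$.

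For arbitrary positions $Y_i$ and unit vectors $\xi_i\in\mathbb R^N$, define
$$E=\sum_{\text{bonds }ij}g(|Y_i-Y_j|)\,\xi_i\cdot\xi_j .$$

**Lemma 1.** *For large $L$ the rings can be chosen with $R/M\to r$, $R'/M\to\rho r$ and $d_e=L+O(1)$ so that they form a critical point of $E$. The Hessian $H$ of $E$ on symmetric variations satisfies $\|H^{-1}\|\lesssim e^L$.*

*Proof.* No bond joins different rings, so we consider one ring.

**Balance.** At each point, the sum of the neighbouring polarizations weighted by $g$ is a real multiple of $\xi_i$. Hence $E$ is stationary with respect to the polarizations.

Let $f=-g'$. The tensions of the bonds are
$$T_1=f(d_1)\cos\theta_1,\qquad T_2=-f(d_2)\cos\theta_2,\qquad T_3=-f(d_3).$$
Forces cancel inside each edge. They cancel at the corners if $2sT_1+T_3=0$ and $2sT_2-T_3=0$. We therefore define $d_e(\lambda)$, for $|\lambda-L|\le1$, by
$$T_1=-T_2=-T_3/(2s)=f(\lambda).$$
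Choose $m_1,m_2,m_3$ as even integers nearest to $2srM/L$, $2s\rho rM/L$ and $(1-\rho)rM/d_3(L)$.

The function $\kappa=-f'/f$ satisfies $\kappa(d)=1+1/d+O(d^{-2})$. With $\delta=-\log(2s)>0$, it follows that
$$d_{1,2}=\lambda+O(L^{-6}),\qquad d_3=\lambda+\delta+O(L^{-1}),\qquad d_e'=\frac{\kappa(\lambda)}{\kappa(d_e)}=1+O(L^{-2}).$$
The edges fit together exactly when
$$D(\lambda):=m_1d_1-m_2d_2-2s\,m_3d_3=0 .$$
We have $D(L)=O(L)$ and $D'=2s(1-\rho)r\delta L^2+O(L)$. So there is a root $\lambda=L+O(L^{-1})$. At this root $R=rM(1+O(L^{-2}))$ and $R'=\rho rM(1+O(L^{-2}))$.

**Second variation.** Symmetric displacements $u_i$ lie in the plane $z=0$. Vary the polarizations as
$$\sqrt{1-|\eta_i|^2}\,e^{i\phi_i}\xi_i+\epsilon_i\eta_i,\qquad\eta_i\perp V_k,$$
where $\phi_i$ is absent if $k=0$. Let square brackets denote differences across a bond, and let $\parallel$ and $\perp$ refer to its direction. The bond contributes to $H$ its tension $T_e$ multiplied by
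$$\kappa[u_\parallel]^2-\frac{[u_\perp]^2}d+2\tan\theta\,[u_\parallel][\phi]-\frac d{d+1}\Big([\phi]^2+|\eta_i|^2+|\eta_j|^2-\frac{2\eta_i\cdot\eta_j}{\cos\theta}\Big). \tag{5}$$

First take variations that vanish at the corners. On each edge, the $(u,\phi)$ part of $H/T_e$ is the discrete Dirichlet Laplacian tensored with a constant matrix whose inverse is $O(L)$. The eigenvalues of the $\eta$ part are $\cos\theta_e-\cos(\pi j/m_e)$, $1\le j<m_e$, times a factor tending to $-2$. Since $|\Theta_e|<\pi$, their moduli are at least a constant times $m_e^{-2}$. On this subspace the inverse of $H$ is therefore $\lesssim e^L$.

The $H$-orthogonal complement consists of variations for which, along each edge, $u$ and $\phi$ are affine and
$$\eta_i=\frac{\eta_0\sin((m-i)\theta)+\eta_m\sin(i\theta)}{\sin\Theta},\qquad 0\le i\le m.$$
For $\Theta=0$ such expressions are read as limits. The two projections have norms $\lesssim1$. It remains to invert a form in the corner values, on a space of fixed dimension.

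**The form at the corners.** We have
$$\frac{T_e}{l_e}=\frac{T_1}{l_1}\big(\omega_e+O(L^{-2})\big),\qquad(\omega_1,\omega_2,\omega_3)=\Big(1,-\frac1\rho,-\frac{4s^2}{1-\rho}\Big).$$
Also $\kappa(d_e)d_e$ equals $L+1+o(1)$ on the sides and $L+1+\delta+o(1)$ on the spokes. Summing (5) and dividing by $T_1/l_1$ gives
$$\big((L+1)H_0+H_1+o(1)\big)(u)-L\big(H_2+o(1)\big)(\phi)-L\big(H_3+o(1)\big)(\eta), \tag{6}$$
plus a coupling of $u$ and $\phi$ of size $O(L^{-2})$. With brackets now denoting differences along whole edges,
$$H_0=\sum\omega_e[u_\parallel]^2,\qquad H_1=-\sum\omega_e[u_\perp]^2+\delta\omega_3\sum_{\rm spokes}[u_\parallel]^2,\qquad H_2=\sum\omega_e[\phi]^2,$$
$$H_3=\sum\omega_e\frac{\Theta_e}{\sin\Theta_e}\Big(\cos\Theta_e\,(|\eta_0|^2+|\eta_m|^2)-2\eta_0\cdot\eta_m\Big).$$
By taking a Schur complement, we see that (6) has a bounded inverse if $H_1|_{\ker H_0}$, $H_2$ and $H_3$ are nondegenerate.

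We check this on the Fourier modes $e^{2\pi ijh/K}$, where $j\in\mathbb Z/K$. Put $s_j=\sin(\pi j/K)$ and $c_j=\cos(\pi j/K)$. For $u$ and $\phi$, symmetry allows only $j\equiv0\pmod n$. In particular $s_j^2\ne s^2$.

Let the radial and tangential amplitudes of $u$ be $a,-ib$ on the outer polygon and $a',-ib'$ on the inner one. Up to a common positive factor,
$$H_0=|sc_ja+cs_jb|^2-\frac1\rho|sc_ja'+cs_jb'|^2-\frac{s^2}{1-\rho}|a-a'|^2,$$
$$H_1=-|cs_ja+sc_jb|^2+\frac1\rho|cs_ja'+sc_jb'|^2+\frac{s^2}{1-\rho}\big(|b-b'|^2-\delta|a-a'|^2\big).$$

For $j\ne0$, the three linear forms in $H_0$ are independent. Its kernel is spanned by $a=a'=cs_j$, $b=b'=-sc_j$. On this vector
$$H_1=(\rho^{-1}-1)(s_j^2-s^2)^2\ne0 .$$

For $j=0$, the reflection $y\to-y$ forces $b=b'=0$. Then $H_0=-s^2|a'-\rho a|^2/(\rho(1-\rho))$. On its kernel $H_1=-\delta s^2(1-\rho)|a|^2$, which is nondegenerate.

On a single mode, both $H_2$ and $H_3$ are positive multiples of
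$$\chi|v|^2-\frac\chi\rho|v'|^2-\frac{s^2}{1-\rho}|v-v'|^2,$$
where $v,v'$ are the outer and inner amplitudes. The determinant is $\chi(s^2-\chi)/\rho$.

For $H_2$ we have $\chi=s_j^2$. The mode $j=0$ is excluded by the reflection, so the determinant is nonzero.

For $H_3$,
$$\chi=\frac{\Theta_1}{\sin\Theta_1}\,(s_j^2-s_q^2).$$
The component of $\eta$ in $V_{k'}$, $k'\ne k$, contains only modes $j\equiv k'\pmod n$. Since $k'\not\equiv\pm k\pmod n$, we have $\chi\ne0$. If $q=0$, then $\chi\ne s^2$ because $k'\not\equiv\pm1\pmod n$. If $q\ne0$, then $\chi$ is $\pi$ times a nonzero algebraic number, while $s^2$ is algebraic. So the determinant is nonzero in every case. ∎

### 3.3. From rings to exact solutions

The number $J$ of points is $O(L^3)$. All angles between adjacent edges are at least $75^\circ$, and $2\sin37.5^\circ>6/5$. Hence, for large $L$, points not joined by a bond are more than $6L/5$ apart. Write
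$$Q_i=Q(\cdot-Y_i),\qquad W=\sum_i\xi_iQ_i .$$

**Lemma 2.** *For large $L$ there is a symmetric configuration within $e^{-L/10}$ of that in Lemma 1, and a symmetric bullet $U=W+Z$ with $\|Z\|_{H^2}\lesssim e^{-L}$.*

*Proof.* Parametrize nearby configurations by $v=(u_i,\zeta_i)$, with $\zeta_i\perp\xi_i$, through $Y_i+u_i$ and $\sqrt{1-|\zeta_i|^2}\,\xi_i+\zeta_i$. Assume $|v|\le e^{-L/10}$, and let $Y_i,\xi_i$ now denote the varied values.

Equation (2) says that $G(U):=U-(1-\Delta)^{-1}|U|^2U$ vanishes in $H^1$. For $i\ne j$,
$$\|Q_iQ_j\|_\infty\le Ce^{-L},\qquad\|Q_iQ_j\|_2\le Ce^{-3L/4}. \tag{7}$$
The same bounds hold with $|\nabla Q_i|$ in place of $Q_i$. Thus the residual $\mathcal R=|W|^2W-\sum\xi_iQ_i^3$ is $\lesssim e^{-L}$ in $L^2$ and in $L^\infty$, and $G(W)=-(1-\Delta)^{-1}\mathcal R$.

**The linear problem.** On $H^1$ consider the compact self-adjoint operators
$$\mathcal K_i=(1-\Delta)^{-1}Q_i^2(1+2\xi_i\otimes\xi_i).$$
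By (7), $G'(W)=1-\sum\mathcal K_i$ with an error $\lesssim e^{-L}$. The kernel of $1-\mathcal K_i$ consists of the variations of $\xi_iQ_i$ with respect to $Y_i$ and $\xi_i$. Let $\Pi_i$ be the orthogonal projection onto this kernel, and $\Pi$ the projection onto the sum of the kernels.

For $i\neq j$ we have $Q_i^2(X)Q_j^2(X')\le Ce^{-L/2}e^{|X-X'|/2}$. Young's inequality then gives $\|\mathcal K_i\mathcal K_j\|\le Ce^{-L/2}$. Since $\Pi_i=\Pi_i\mathcal K_i=\mathcal K_i\Pi_i$, it follows that
$$\Big\|\Pi-\sum\Pi_i\Big\|+\|G'(W)\Pi\|\lesssim e^{-L/2}. \tag{8}$$

Put $B_i=\mathcal K_i-\Pi_i$. The operators $1-B_i$ are invertible and unitarily equivalent to one another, and $\|B_iB_j\|\le Ce^{-L/2}$ for $i\neq j$. Moreover,
$$\Big(1-\sum_iB_i\Big)\Big(1+\sum_jB_j(1-B_j)^{-1}\Big)=1-\sum_{i\ne j}B_iB_j(1-B_j)^{-1}.$$
So the self-adjoint operator $1-\sum B_i$ has an inverse of norm $\lesssim1$. By (8), the same holds for $(1-\Pi)G'(W)(1-\Pi)+\Pi$.

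We now use the embedding $H^1\subset L^6$ and the contraction principle in the ball of radius $e^{-L/2}$. They give a unique $Z=Z(v)$ in this ball with
$$\Pi Z=0,\qquad(1-\Pi)G(W+Z)=0 .$$
It satisfies $\|Z\|_{H^1}\lesssim e^{-L}$, depends continuously on $v$, and is symmetric when $v$ is.

**The remaining equations.** We must solve
$$\mathcal F(v):=\langle G(W+Z),\partial_vW\rangle_{H^1}=0 .$$
By (8), $\mathcal F=-\int\mathcal R\cdot\partial_vW$ with an error $\lesssim e^{-3L/2}$.

Consider a derivative belonging to the $i$-th point. The integrand is a sum of products of four factors, one of which comes from $\partial_vW$ and has index $i$. If no index occurs three times, the factors split into two pairs with distinct indices. By (7) such an integral is $O(e^{-3L/2})$. The other terms come from the part
$$\sum_{j\ne i}Q_i^2Q_j\big(\xi_j+2(\xi_i\cdot\xi_j)\xi_i\big)$$
of $\mathcal R$. They give exactly the derivative of $\sum_{j\neq i}\xi_i\cdot\xi_j\,\Psi(Y_i-Y_j)$. By (4) and Lemma 1, for symmetric $v$,
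$$|\mathcal F(v)+c_\Psi Hv|\lesssim e^{-6L/5}+e^{-L}|v|^2\lesssim e^{-6L/5}.$$

For such $v$ the vector $\mathcal F(v)$ is also symmetric. The continuous map $v\mapsto v+(c_\Psi H)^{-1}\mathcal F(v)$ has values $\lesssim e^{-L/5}$. It therefore maps the symmetric ball $|v|\le e^{-L/10}$ into itself. Brouwer's theorem gives a zero of $\mathcal F$, and then $G(U)=0$.

Finally,
$$(1-\Delta)Z=|U|^2U-|W|^2W+\mathcal R \tag{9}$$
is $\lesssim e^{-L}$ in $L^2$. This gives the $H^2$ bound. ∎

## 4. The field above the rings

To a ring we associate the $V_k$-valued measure
$$d\mu=e^{iq\vartheta}\,dl$$
on the regular $K$-gon of circumradius $r$, where $dl$ is arc length. We call it a *polygon measure*. It does not depend on $\rho$. Let $\Gamma(p,\tau)=(4\pi\tau)^{-1}e^{-|p|^2/4\tau}$, and write $e^{\tau\Delta}\mu=\Gamma(\cdot,\tau)*\mu$.

**Lemma 3.** *Let $\mu=\sum\pm\mu_a$ be the sum over the rings, with their signs. As $L\to\infty$, the bullets of Lemma 2 satisfy*
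$$\frac{ML}{2\pi c_Q}\,e^{2M^2\tau}\,U(Mp,2M^2\tau)\longrightarrow e^{\tau\Delta}\mu\quad\text{in }C^\infty_{\rm loc}(\{\tau>0\}). \tag{10}$$

*Proof.* We first show that $Z$ is negligible even where $W$ is very small. Let $F=|U|^2U-\sum\xi_iQ_i^3$ be the right side of (9). Since $H^2\subset L^\infty$, both $Z$ and $F$ are $\lesssim e^{-L}$ pointwise.

For $|z|\ge L/2$ we have $|U|\lesssim e^{-L/2}$, so $1-|U|^2\ge4/9$ there. The maximum principle, applied to each component, gives
$$|U|\lesssim e^{-L/2}e^{-\frac23(|z|-L/2)}.$$
Hence $|F|\lesssim e^{-L/2-2|z|}$ in this region, and
$$\int e^{|z|}\sup_{x,y}|F|\,dz\lesssim e^{-L/2}.$$
The kernel of $(1-\Delta)^{-1}$, integrated over $x$ and $y$, equals $e^{-|z|}/2$. Therefore $|Z|\lesssim e^{-L/2-|z|}$ everywhere.

By (4), for $z\ge L$,
$$|U|\lesssim e^{-z},\qquad\Big|U-c_Q\sum\xi_i\,g(|X-Y_i|)\Big|\lesssim e^{-L/2-z}.$$
Applying $1-\Delta$ to either function gives $|U|^2U$. Interior elliptic estimates therefore extend both bounds to derivatives of any fixed order, for $z\geq L+1$. The rescaling in (10) costs only powers of $L$, so the error tends to zero with all derivatives.

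Write $Y_i=(M\hat Y_i,0)$ and $X=(Mp,2M^2\tau)$. Expanding the distance gives
$$e^{2M^2\tau}g(|X-Y_i|)=\frac{2\pi}{M^2}\big(\Gamma(p-\hat Y_i,\tau)+O(M^{-2})\big)$$
in $C^\infty_{\rm loc}(\{\tau>0\})$, uniformly in $i$.

The measures $(L/M)\sum\xi_i\delta_{\hat Y_i}$ have bounded mass and support. On each outer polygon they are Riemann sums for $\pm\mu_a$. On the other edges consecutive terms have opposite signs, and the weak limit is zero. This proves (10). ∎

The next lemma shows that there are enough polygon measures.

**Lemma 4.** *Let $F:\mathbb R^2\to\mathbb R^N$ be symmetric, real analytic and not identically zero. There are $k,q,K$ such that the corresponding polygon measures satisfy $\int F\cdot d\mu\ne0$ for all small $r$.*

*Proof.* Let $F_*$ be the lowest nonzero homogeneous part of $F$, of degree $d$. By scaling, it suffices to find a polygon measure with $r=1$ and $\int F_*\cdot d\mu\ne0$.

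Choose $V_k$ in which $F_*$ has a nonzero component. By symmetry this component is a finite sum
$$|p|^d\sum_{q\equiv k\ (\mathrm{mod}\ n)}b_qe^{iq\varphi},\qquad b_q\in\mathbb R .$$
If $k\ne0$, choose $q$ with $b_q\ne0$. If $k=0$ and $b_0\ne0$, choose $q=0$. In both cases the integral tends to $2\pi b_q$ as $K\to\infty$.

In the remaining case $k=0$, $b_0=0$ and $b_{-q}=b_q$. Let $K$ be the largest index with $b_K\ne0$, and use the $K$-gon with $q=0$. The lower harmonics integrate to zero, leaving $2b_K\int|p|^d\cos K\varphi\,dl$.

On the half side $0\le\varphi\le\pi/K$ we have $|p|^d\,dl=c^{-1}|p|^{d+2}d\varphi$. This weight is strictly decreasing. The function $\cos K\varphi$ is odd about the midpoint of the interval and positive before it. So the integral is nonzero. ∎

**Proof of Theorem 3.** Let $\mathcal W$ be the closure in $C^\infty_{\rm loc}(\{\tau>0\})$ of the functions $Ce^{2M^2\tau}U(Mp,2M^2\tau)$, where $C,M>0$ and $U$ is a bullet.

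If finitely many polygons are disjoint, their rings are disjoint for $\rho$ close to 1. By Lemma 3, $e^{\tau\Delta}\sum\pm\mu_a\in\mathcal W$. Replacing each polygon by several copies with nearly equal radii gives integer coefficients in the limit. Multiplication by positive constants gives rational coefficients, and closure gives real ones. So $\mathcal W$ contains the real span of the functions $e^{\tau\Delta}\mu_a$.

Give $p$ weight one and $\tau$ weight two. Write $P=\sum_{j=0}^mP_j$, where $P_j$ is homogeneous of weight $j$. Each $P_j$ is caloric.

Fix a point $p_0$ whose orbit under the symmetry group has $2n$ elements, and put
$$\mathcal J\mu=\big(\partial_p^\beta e^{\Delta}\mu\,(p_0)\big)_{|\beta|\le m}.$$
We claim that the jets $\mathcal J\mu_a$ of some disjoint polygons span the space of all $\mathbb R^N$-valued jets of order $m$.

Suppose the jets chosen so far are annihilated by a nonzero linear functional. Its value on $\mathcal J\mu$ has the form
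$$\int S(p)\,e^{p_0\cdot p/2-|p|^2/4}\cdot d\mu(p),$$
where $S$ is a nonzero vector polynomial. For symmetric $\mu$ we may replace the integrand by its equivariant average. This average is not zero, because exponentials with distinct exponents are linearly independent over the polynomials. Lemma 4 supplies a polygon, small enough to lie inside all earlier ones, on which the functional does not vanish. The dimension of the span increases, and the claim follows by induction.

Choose $w_j$ in the span of the $e^{\tau\Delta}\mu_a$ whose $p$-derivatives up to order $m$ at $(p_0,1)$ equal those of $P_j$ at the origin. Both functions are caloric, so all their Taylor coefficients of weight at most $m$ agree. Thus, as $\varepsilon\to0$,
$$\sum_{j=0}^m\varepsilon^{-j}w_j(p_0+\varepsilon p,\,1+\varepsilon^2\tau)\longrightarrow P(p,\tau)\quad\text{in }C^\infty_{\rm loc}.$$
For each $\varepsilon$ the function $\sum\varepsilon^{-j}w_j$ belongs to $\mathcal W$. A diagonal choice gives (3), with $a_\nu=\varepsilon M$ and $X_\nu=(Mp_0,2M^2)$. ∎

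## 5. Vortex solutions

### 5.1. Point vortices

**Proof of Theorem 1.** Changing the sign of one component reverses the charge, so it suffices to obtain one of the charges $\pm\ell$ for each $\ell\ge1$. For $\ell=1$, apply Theorem 3 to $P=(p_1,p_2,\tau+p_1^2/2)$, which has a nondegenerate zero.

For $\ell\ge2$ take $\mathbb R^3=V_\ell\oplus V_0$, $K=n\ge\max(12,2\ell+1)$ and $\rho=0.9$. Use two rings in $V_0$, with $r=1,2$ and opposite signs, and one ring in $V_\ell$, with $r=3$ and $q=\ell$. Write $U=(\psi,U_z)$, and denote the limit (10) by $(w,w_z)$.

On the axis, $4\pi\tau w_z=\pm(h_1-h_2)$, where $h_r$ is the integral of $e^{-|p|^2/4\tau}$ over the polygon of circumradius $r$. As a function of $1/\tau$, the quantity $\log(h_1/h_2)$ starts at $-\log2$ and has derivative at least $(4c^2-1)/4>0$. So $w_z(0,\tau)$ has a simple zero $\tau_0>0$.

Identify $p$ with $p_1+ip_2$, and let $\partial=(\partial_{p_1}-i\partial_{p_2})/2$. Then
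$$\partial^\ell w(0,\tau)=(4\tau)^{-\ell}\int|p|^\ell e^{i\ell(\vartheta-\varphi)}\,\Gamma(p,\tau)\,dl .$$
Since $\ell|\vartheta-\varphi|\le\pi\ell/K<\pi/2$, this number has positive real part.

By Lemma 3, for large $L$ the function $U_z(0,0,z)$ has a simple zero $z_0$, and the corresponding $\ell$-th derivative of $\psi$ is nonzero at $X_0=(0,0,z_0)$.

By symmetry, the Taylor series of $\psi$ in $x,y$ contains only monomials $(x+iy)^a(x-iy)^b$ with $a-b\equiv\ell\pmod n$. As $n>2\ell$, the only such monomial of degree at most $\ell$ is $(x+iy)^\ell$. Also $\partial_xU_z=\partial_yU_z=0$ on the axis. Therefore
$$\psi=C_1(x+iy)^\ell\big(1+O(|X-X_0|)\big),\qquad U_z=C_2(z-z_0)+O(|X-X_0|^2), \tag{11}$$
with $C_1C_2\ne0$. The linear homotopy from $U$ to these leading terms has no zero in a punctured neighbourhood of $X_0$. Thus $X_0$ is an isolated zero of charge $\pm\ell$. ∎

### 5.2. Knotted lines

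We follow the scheme of a local solution followed by global approximation, as in [10, 12]. Runge approximation for the heat equation goes back to Jones [18]. To remove other zeros from a ball, we place the link in a book with three pages (compare [19]) and use a measure-zero argument of Hartogs–Rosenthal type.

We need the following result of Malgrange [20, Section 7.3]. If a compactly supported distribution $\nu$ annihilates all caloric exponential polynomials, then $\nu=(-\partial_\tau-\Delta_p)v$ for a compactly supported distribution $v$.

**Lemma 5.** *For every smooth link $\Lambda$ there are a complex caloric polynomial $P$ and a smoothly embedded closed ball $B$ such that the zeros of $P$ in $B$ are regular and form a link in the interior of $B$ isotopic to $\Lambda$.*

*Proof.*

**Position of the link.** After an isotopy, $\Lambda$ is real analytic and its projection to the $(p_1,\tau)$ plane is an immersion with finitely many transverse double points. We may assume that these have distinct values of $\tau$, and that $d\tau\ne0$ on the upper branch at each of them.

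Choose a short arc around each upper crossing point, with disjoint ranges of $\tau$. There is a smooth compactly supported $a(\tau)$ such that these arcs lie in the surface $p_1=a(\tau)$.

Lower each arc in the $p_2$ direction by a bump function, until it meets the branch below. The resulting curves lie on the graph $p_2=\beta(p_1,\tau)$ of a smooth compactly supported function. In the coordinates $\tilde p_1=p_1-a(\tau)$ and $\tilde p_2=p_2-\beta(p_1,\tau)$, the original link lies in the book
$$\mathcal B=\{\tilde p_2=0\}\cup\{\tilde p_1=0,\ \tilde p_2\ge0\}.$$
Let $\mathcal B_0\supset\Lambda$ be the intersection of $\mathcal B$ with a large closed ball centred at the origin of these coordinates. It is star-shaped in them.

**A local solution.** Using a Seifert surface, choose a smooth $F_0:\mathbb R^3\to\mathbb C$ whose zero set is regular and equal to $\Lambda$. Let $\mathbf e$ be the unit vector along $p_2$. Near a component $\gamma$ of $\Lambda$, use the analytic coordinates
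$$\gamma(\sigma)+\sigma_1\,\mathbf e\times\gamma'(\sigma)+\sigma_2\,\mathbf e .$$
The surface $\sigma_2=0$ is transverse to $\mathbf e$. It is therefore never tangent to a plane $\tau=\text{const}$, and so is noncharacteristic.

The Cauchy–Kovalevskaya theorem gives a caloric function $h$ near $\gamma$, with $h=\sigma_1b_1(\sigma)$ and $\partial_{\sigma_2}h=b_2(\sigma)$ on this surface. Take for $b_1,b_2$ trigonometric polynomials close to $\partial_{\sigma_1}F_0$ and $\partial_{\sigma_2}F_0$ on $\gamma$. Then $|h-F_0|\le|F_0|/2$ near $\gamma$.

Joining $h$ to $F_0$ by a cutoff gives a smooth function $F$ with regular zero set $\Lambda$, caloric in an open set $O\supset\Lambda$. Fix an open set $O'$ with $\Lambda\subset O'\Subset O$.

**Approximation.** From each point outside $O'$ draw rays in its plane $\tau=\text{const}$, in the coordinates $\tilde p$. Use the direction $(0,-1)$ if $\tilde p_2\le0$, and the direction $(\pm1,1)$ if $\tilde p_2\ge0$ and $\pm\tilde p_1\ge0$.

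Each ray meets $\mathcal B$ at most at its initial point, and $|\tilde p|$ increases along it. The union of the rays is therefore closed and disjoint from $\Lambda$. Choose a closed tubular neighbourhood $\mathcal N\subset O'$ of $\Lambda$ that misses all the rays.

We claim that $F$ is a uniform limit of caloric polynomials on $\mathcal B_0\cup\mathcal N$. Let $\nu$ be a measure on this set that annihilates the caloric polynomials. Taylor expansion by weight shows that it annihilates the caloric exponential polynomials. So $\nu=(-\partial_\tau-\Delta_p)v$, with $v$ compactly supported.

The distribution $v$ is the convolution of $\nu$ with the backward heat kernel, and hence is an integrable function. Outside $\mathcal B_0\cup\mathcal N$ it solves the backward heat equation, so it is smooth and analytic in $p$ there. It vanishes for large $|p|$. By analytic continuation along the rays, it vanishes outside $O'\cup\mathcal B$.

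Since $\mathcal B$ has measure zero, $\operatorname{supp}v\subset\overline{O'}\subset O$. Thus
$$\int F\,d\nu=\int v\,(\partial_\tau-\Delta_p)F=0,$$
and the claim follows from the Hahn–Banach theorem.

**The ball.** Inside $\mathcal N$ both $F$ and the approximating polynomials are caloric, so their derivatives also converge locally. For a sufficiently close polynomial $P$, the zeros in $\mathcal B_0\cup\mathcal N$ are regular and form a link $\Phi(\Lambda)$. Here $\Phi$ is a diffeomorphism isotopic to the identity and supported inside $\mathcal N$.

The zeros of $P\circ\Phi$ other than $\Lambda$ form a closed set disjoint from $\mathcal B_0$. Every neighbourhood of a compact star-shaped set contains a smooth star-shaped ball with that set in its interior. Choose such a ball $B_0\supset\mathcal B_0$ avoiding the other zeros, and put $B=\Phi(B_0)$. ∎

**Proof of Theorem 2.** Take $P$ and $B$ from Lemma 5. Choose $A_0\in\Sigma$, and vectors $A_1,A_2$ spanning the normal space to $\Sigma$ there. For small $\varepsilon>0$, the caloric polynomial
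$$A_0+\varepsilon\,(A_1\operatorname{Re}P+A_2\operatorname{Im}P)$$
meets $\Sigma$ on $B$ exactly at the zeros of $P$, and does so transversally. There is no intersection on $\partial B$. Every map that is $C^1$-close on $B$ therefore has a transverse, isotopic preimage of $\Sigma$.

Apply Theorem 3 to this polynomial. The positive factor in (3) does not change the preimage of $\Sigma$. The affine change of variables preserves orientation and hence the link type. ∎

## 6. Physical conditions

Equation (1) is derived in [4] under the negative dispersion condition $k_0v^2k_0''=-1$, where $v$ is the group velocity. No trap, saturation or critical bandwidth has been added here. If $U$ solves (2), then $\lambda e^{-i\lambda^2t/\alpha}U(\lambda X)$ solves (1) for every $\lambda>0$. The envelope can thus be made as slowly varying as desired without changing its topology.

The theorems are existence results for this amplitude equation, and they have several limits:

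- The prescribed vortices lie far above the rings, where the intensity is exponentially small.
- Other zeros may exist outside the regions described.
- Dynamical stability is not asserted. Even the fundamental bullet is unstable in a purely cubic medium [21].
- The full Maxwell system and the magnetic amplitude of [4] are not treated.

## 7. Finiteness of the energy

A bullet belongs to $H^2$, so it is bounded and tends to zero at infinity. Elliptic regularity makes it smooth. Outside a large ball $1-|U|^2\ge1/4$, and $e^{-|X|/2}$ is a supersolution of the equation for each component. The maximum principle and interior estimates give
$$|\partial^\beta U(X)|\le C_\beta\,e^{-|X|/2}.$$
Hence $\int|A|^2$, $\int|\nabla A|^2$ and $\int|A|^4$ are each finite for all solutions in Theorems 1–3.

For comparison, the explicit solution of [4] is
$$A=\sqrt2\,e^{i(|X|+t/\alpha)}\frac X{|X|^2},\qquad|A|^2=\frac2{|X|^2}.$$
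All three integrals diverge for it. The finite energy in [4] is a time-averaged quantity whose quadratic part is cancelled by the choice of bandwidth.

The opposite sign of our frequency is necessary. For a smooth, exponentially decaying solution $A=e^{i\Omega t}U$, multiplying the equation by $U$ and by $X\cdot\nabla U$ and integrating gives
$$\int|U|^4=-4\alpha\Omega\int|U|^2 .$$
So a nonzero solution of this kind must have $\alpha\Omega<0$.

## 8. Conclusion

The restriction to $\ell=1$ belongs to the separation of variables and not to the VNSE. Smooth standing waves of finite energy carry point vortices of every charge. They also carry vortex lines and polarization lines of every knot and link type, separated by a sphere from the other lines of the same kind.

The construction uses rings in which chains in tension balance chains in compression. Only the chains in tension contribute to the rescaled tail, and they are enough to approximate any caloric polynomial. We do not know whether the entire zero set of a bullet can be prescribed, or whether arbitrary vortex knots can be placed in its bright part.
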